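# The largest stable maxiset in sup-norm

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We ask whether there is a best procedure, in the maxiset sense, for estimating a Hölder continuous periodic function in sup-norm under Gaussian white noise. A function is counted as well estimated when the target rate survives filtering and perturbations of the size of the rate. For kernel estimators this requirement changes nothing. For any rate polynomially slower than $n^{-1/2}$, we construct a procedure whose stable maxiset contains that of every other procedure, linear or not. For the rate $(\log n/n)^{\beta/(2\beta+d)}$, this set is an explicit vector space, much larger than $\mathcal B^\beta_{\infty,\infty}$. The construction also gives one estimator which is rate optimal on all stable, translation invariant, symmetric convex classes. No logarithmic factor is lost. The proof uses Freiman's theorem, and its key risk bound is false on the dyadic group.

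*Key Words:* adaptation, Besov spaces, Freiman's theorem, maxiset, uniform norm.

## 1 Introduction

On the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ we observe

$$dY_t=f(t)\,dt+\varepsilon\,dW_t,\qquad \varepsilon=\sigma/\sqrt n,\quad n\ge2,\tag{1}$$

where $W$ is a Gaussian white noise, $\sigma>0$ is known and $f$ is bounded. A procedure is a sequence of estimators $\hat f=(\hat f_n)_n$. Given $p\ge1$ and a rate $\rho=(\rho_n)_n$, its maxiset $MS(\hat f,\rho,p)$ is the set of $f$ for which $\rho_n^{-p}\,\mathbb E_f\|\hat f_n-f\|_\infty^p$ is bounded. For the rate

$$\psi_n(\beta)=\left(\frac{\log n}{n}\right)^{\beta/(2\beta+d)}$$

and non-integer $\beta$, Bertin & Rivoirard (2007) showed that kernel estimators and the Lepski procedure have the same maxiset, the Besov space $\mathcal B^\beta_{\infty,\infty}$.

The maxiset approach recommends the procedure with the largest maxiset. This raises three questions. Does such a procedure exist? What is its maxiset? Is it the Besov space? Every function lies in the maxiset of a constant procedure, so some stability must be required before all procedures can be compared.

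Let $\mathcal H$ be the set of functions that are Hölder continuous of some positive order, and let $B_\infty$ be the unit ball of $\mathbb L_\infty$. Let

$$\mathcal C(f)=\{\mu*f:\ \mu\text{ is a signed measure of total variation at most }1\}$$

be the set of filtered versions of $f$.

**Definition 1.** *The stable maxiset $SMS(\hat f,\rho,p)$ is the set of $f\in\mathcal H$ such that*

$$\sup_n\ \rho_n^{-p}\sup_{g\in\mathcal C(f)+\rho_nB_\infty}\mathbb E_g\|\hat f_n-g\|_\infty^p<\infty .$$

Any uniformly closed, translation invariant, symmetric convex class containing $f$ contains $\mathcal C(f)$. So the usual minimax theorems already give uniformity over $\mathcal C(f)$. The term $\rho_nB_\infty$ allows a modelling error of the size of the requested accuracy.

Earlier work compares procedures inside restricted families. For $\mathbb L_q$-losses with $q<\infty$, the maxisets of thresholding rules involve weak Besov spaces (Kerkyacharian & Picard (2000), Cohen *et al* (2001)). Autin *et al* (2006) found ideal maxisets for some families of wavelet shrinkage rules. In sup-norm, Goldenshluger & Lepski (2009) select from a family of $\mathbb L_1$-bounded kernels indexed by a finite-dimensional parameter, and thereby adapt to additive and multi-index structures. Juditsky & Nemirovski (2009) and Harchaoui *et al* (2018) compete with an unknown filter. Their price is polynomial in the ratio between the $\ell_2$-norm of this filter and that of the plain average over its supporting cube. For anisotropic kernels this ratio is already a power of $n$.

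We answer the three questions without restricting the competing procedures. Theorem 1 constructs a procedure whose stable maxiset contains all others. Theorem 2 identifies this set for the rate $\psi(\beta)$. It consists of the functions such that, in every filtered version, a peak of height $\Delta$ occupies a volume at least of order $\Delta^{d/\beta}$. This is the volume of a $\beta$-Hölder peak, but the shape is arbitrary. Theorem 3 deduces that one estimator is rate optimal on all stable invariant classes. Theorem 4 gives the exact price of not knowing $\beta$: any diverging factor suffices, and no bounded factor does.

The main difficulty is that the unknown shape ranges over a family whose entropy is a power of $n$, while the sup-norm rate only pays for an entropy of order $\log n$. We overcome this with additive combinatorics. The procedures are not computationally practical, and the constants are large.

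Section 2 states the results and describes the procedures. The proofs are in Section 3.

## 2 Main results

### 2.1 Kernel classes

Constants may depend on $d$ and $\sigma$. We write $|A|$ for Lebesgue measure or cardinality, $B_2$ for the unit ball of $\mathbb L_2$, and

$$\lambda_n=\sqrt{\log n/n},\qquad R_n(\mathcal F)=\inf_{\tilde f_n}\sup_{g\in\mathcal F}\mathbb E_g\|\tilde f_n-g\|_\infty .$$

The degree of a trigonometric polynomial is its largest degree in a single variable.

Consider kernel estimators $\int K_n(\cdot-u)\,dY_u$ with $\sup_n\|K_n\|_1<\infty$. If $f$ is in their maxiset, then both the bias and the stochastic term are $O(\rho_n)$, by Lemma 1 of Bertin & Rivoirard (2007). On $\mathcal C(f)+\rho_nB_\infty$ the stochastic term is unchanged and the bias increases by at most $(1+\|K_n\|_1)\rho_n$. Hence $SMS=MS\cap\mathcal H$ for these procedures.

**Definition 2.** *For an integer $M\ge1$ and $r>0$, $\mathcal G_n(M,r)$ is the set of bounded $f$ for which some real trigonometric polynomial $K$ of degree at most $n^M$ satisfies*

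$$\|K\|_1\le M,\qquad \lambda_n\|K\|_2\le r,\qquad \|K*f-f\|_\infty\le r .$$

The kernel may depend on $f$ in any way. These sets increase with $M$ and $r$.

**Definition 3.** *An invariant class is a non-empty set $\mathcal F$ of continuous functions which is convex, symmetric and translation invariant. It is $(n,\kappa)$-regular if $|g(x)-g(y)|\le n\|x-y\|^\kappa$ for all $g\in\mathcal F$ and all $x,y$.*

### 2.2 The largest stable maxiset

**Theorem 1.** *Let $\rho$ be a positive sequence such that $n^{-1/2+\kappa}\le\rho_n\le1$ for some $\kappa>0$ and all large $n$. There is a procedure $\hat f_\rho$ such that, for every procedure $\tilde f$ and all $p,p'\ge1$,*

$$SMS(\tilde f,\rho,p')\subset SMS(\hat f_\rho,\rho,p).$$

Two tools lead to this theorem. The first shows that a stable performance of any estimator is matched by some kernel.

**Proposition 1.** *Let $\kappa\in(0,1/2)$ and $M\ge1$. There are integers $n_0$ and $M'\le C_\kappa M$ with the following property. If $n\ge n_0$, $\delta\ge n^{-1/2+\kappa}$, and $\mathcal F$ is an $(n,\kappa)$-regular invariant class with $R_n(\mathcal F+\delta B_\infty)\le M\delta$, then*

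$$\mathcal F+\delta B_\infty\subset\mathcal G_n(M',M'\delta).$$

The second is the heart of the paper. It provides one family of test functions that serves all kernels at once.

**Proposition 2.** *There is a constant $A=A(d)$ such that, for every integer $N\ge2$ and all $M\ge1$, $s>0$, some countable set $\mathcal L\subset B_2$ has the following two properties.*

1. *The variable $Z=\sup_{L\in\mathcal L}|\int L\,dW|$ satisfies $\mathbb P(Z>u)\le N^{-u^2}$ for $u\ge1$.*
2. *For every bounded $g$ and every trigonometric polynomial $K$ of degree at most $N$ with $\|K\|_1\le M$ and $\|K\|_2\le s$,*

$$\|g\|_\infty\le(2M)^A\Big(\|g-K*g\|_\infty+s\sqrt{\log N}\,\sup_{L\in\mathcal L}|\langle L,g\rangle|\Big).\tag{2}$$

We now build the estimator. Fix pairs $(M_k,r_k)_{1\le k\le n}$, non-decreasing in both entries. Let $\mathcal L_k$ be the set given by Proposition 2 for

$$(N,M,s)=\big(n^{M_k},\ 3M_k^2,\ 3M_kr_k/\lambda_n\big).$$

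Let $\hat f^{(k)}$ minimize, up to an additive error $\varepsilon$, the criterion

$$D_k(g)=\sup_{L\in\mathcal L_k}\Big|\int L\,dY-\langle L,g\rangle\Big|\quad\text{over }g\in\mathcal G_n(M_k,r_k).$$

This criterion is almost surely finite and $1$-Lipschitz on $\mathbb L_2$. Taking the first suitable element of a fixed $\mathbb L_2$-dense sequence of $\mathcal G_n(M_k,r_k)$ therefore gives a measurable choice. Minimum distance estimators of this type go back to Nemirovski; see Juditsky & Nemirovski (2020).

We choose $k$ by the rule of Lepski (1992). Put $\Lambda(M)=(4+9\sigma)(6M^2)^{A+1}$, $\eta_k=\Lambda(M_k)r_k$ and

$$\hat k=\min\{k:\ \|\hat f^{(k)}-\hat f^{(l)}\|_\infty\le2\eta_l\text{ for all }l\ge k\},\qquad \hat f_n=\hat f^{(\hat k)}.\tag{3}$$

**Proposition 3.** *If $f\in\mathcal G_n(M_k,r_k)$, then for all $p\ge1$,*

$$\mathbb E_f\|\hat f_n-f\|_\infty^p\le C_p\big(\eta_k^p+\eta_n^p\,n^{1-M_k/2}\big).$$

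The procedure $\hat f_\rho$ of Theorem 1 is (3) with $(M_k,r_k)=(k,k\rho_n)$, truncated at $\pm n$.

### 2.3 Characterization of the largest stable maxiset as a functional space

**Definition 4.** *For $\beta>0$, $\mathcal U^\beta$ is the set of $f\in\mathcal H$ for which there is $M\ge1$ such that*

$$\big|\{x:\ |g(x)|\ge\|g\|_\infty/M\}\big|\ \ge\ \|g\|_\infty^{d/\beta}/M\qquad\text{for all }g\in\mathcal C(f).\tag{4}$$

**Theorem 2.** *For all $\beta>0$ and $p\ge1$,*

$$SMS(\hat f_{\psi(\beta)},\psi(\beta),p)=\mathcal U^\beta .$$

*This set is a vector space. A function $f\in\mathcal H$ belongs to it if and only if there is $M\ge1$ such that, for every $\delta\in(0,1]$, some $K\in\mathbb L_2$ satisfies*

$$\|K\|_1\le M,\qquad\|K\|_2\le M\delta^{-d/(2\beta)},\qquad\|K*f-f\|_\infty\le M\delta.\tag{5}$$

Two families of examples show how large $\mathcal U^\beta$ is.

*Rearranged Besov spaces.* Let $\Delta_h^l$ be the difference operator of order $l$ and step $h$. Suppose that $f\in\mathcal H$ and that, for some $l\ge1$ and $c>0$,

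$$S_\delta=\{h:\|\Delta_h^lf\|_\infty\le\delta\}\quad\text{satisfies}\quad|S_\delta|\ge c\,\delta^{d/\beta},\qquad0<\delta\le1.\tag{6}$$

If $h$ is uniform on $S_\delta$ and $j\ge1$, then $-jh$ has a density $\nu_j\le1/|S_\delta|$, because $h\mapsto-jh$ preserves Lebesgue measure. The kernel $K=\sum_{j=1}^l(-1)^{j+1}\binom lj\nu_j$ then satisfies (5), so $f\in\mathcal U^\beta$.

The space $\mathcal B^\beta_{\infty,\infty}$ requires $S_\delta$ to contain a centered ball of the volume in (6), whereas (6) only requires the volume. Condition (6) also holds in the following cases:

- anisotropic Hölder functions with $\sum_i1/\beta_i=d/\beta$;
- functions $\varphi(Qx)$, where $Q$ is an integer $k\times d$ matrix of rank $k$ and $\varphi\in\mathcal B^{k\beta/d}_{\infty,\infty}(\mathbb T^k)$.

All finite sums of such functions belong to $\mathcal U^\beta$.

*Weierstrass functions.* For $\alpha>0$, let $w_\alpha(x)=\sum_{j\ge1}2^{-\alpha j}\cos(2\pi3^jx_1)$. Take an integer $q\ge\beta/(\alpha d)$ and split the series according to $j$ modulo $q$. Let $S$ consist of the first $l$ indices of one subseries. The Riesz product $K=2\prod_{j\in S}(1+\cos2\pi3^jx_1)$ reproduces the corresponding terms. It has $\|K\|_1=2$ and $\|K\|_2^2\le2^{l+2}$, and its bias on the subseries is $O(2^{-\alpha ql})$. So each subseries satisfies (5), and

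$$w_\alpha\in\mathcal U^\beta\quad\text{for all }\alpha,\beta>0.\tag{7}$$

Thus, even for $d=1$, $\mathcal U^\beta$ is not included in any $\mathcal B^\gamma_{\infty,\infty}$ with $\gamma>0$. In particular the ordinary maxiset of $\hat f_{\psi(\beta)}$ strictly contains those obtained by Bertin & Rivoirard (2007).

### 2.4 Adaptation

We now use (3) with $M_k$ constant and $r_k=k/\sqrt n$. This procedure does not depend on a rate.

**Theorem 3.** *Let $\kappa\in(0,1/2)$, $M\ge1$ and $p\ge1$. There are a procedure $\hat f$ and constants $C,n_0$ with the following property. For every $n\ge n_0$, every $(n,\kappa)$-regular invariant class $\mathcal F$ and every $\delta\in[n^{-1/2+\kappa},1]$,*

$$R_n(\mathcal F+\delta B_\infty)\le M\delta\quad\Longrightarrow\quad\sup_{g\in\mathcal F+\delta B_\infty}\mathbb E_g\|\hat f_n-g\|_\infty^p\le C\delta^p .$$

*The constant $C$ is at most polynomial in $M$.*

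Call $\mathcal F$ stable if the hypothesis holds with $\delta$ of the order of $R_n(\mathcal F)$. Then $\hat f$ is rate optimal on all stable classes simultaneously. The hypothesis holds, for instance, whenever some kernel estimator with $\|K\|_1\le M-2$ has maximal risk at most $\delta$ on $\mathcal F$.

The next result removes the parameters $M$ and $\kappa$.

**Theorem 4.** *Let $a_n\ge1$. If $a_n\to\infty$, there is one procedure $\hat f$ such that, for all $\beta>0$ and $p\ge1$,*

$$\forall f\in\mathcal U^\beta,\qquad\sup_n\ (a_n\psi_n(\beta))^{-p}\sup_{g\in\mathcal C(f)+\psi_n(\beta)B_\infty}\mathbb E_g\|\hat f_n-g\|_\infty^p<\infty.\tag{8}$$

*If $(a_n)$ is bounded, no procedure satisfies (8) for two different values of $\beta$.*

Finally, both stability and the arithmetic of the torus are needed.

**Proposition 4.** *The following statements hold for large $n$.*

1. *Let $\kappa\in(0,1/2)$. For every estimator, there is an $(n,\kappa)$-regular invariant class $\mathcal F$ with $R_n(\mathcal F)\le Cn^{-3/8}\sqrt{\log n}$ on which its maximal risk is at least $cn^{-1/4}$.*
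2. *Replace $\mathbb T^d$ by the dyadic group $\{0,1\}^{\mathbb N}$, and define $\mathcal G_n(1,r)$ with kernels depending on the first $\lfloor\log_2n\rfloor$ coordinates. Then $R_n(\mathcal G_n(1,r))\ge cr\sqrt{\log n}$ for some $r\asymp n^{1/8}\lambda_n$.*

The first statement is a form of the sparse lower bound of Cai & Low (2004). The second should be compared with the torus, where Proposition 3 gives $R_n(\mathcal G_n(1,r))\le Cr$ for this $r$. A similar contrast occurs for random Cayley graphs (Green (2005)).

## 3 Proofs

### 3.1 Proof of Proposition 1

We start with the standard mixture bound.

**Lemma 1.** *Let $h$ be a random function with $\|h\|_\infty=\Delta$, and let $h'$ be an independent copy. If $\mathbb E\exp(\langle h,h'\rangle/\varepsilon^2)\le2$, then $R_n(\mathcal F)\ge\Delta/4$ for every $\mathcal F$ containing $0$ and the values of $h$.*

*Proof.* The $\chi^2$-divergence of the mixture from $\mathbb P_0$ is at most $1$, so their total variation distance is at most $1/2$. Let $\tilde f_n$ have maximal risk $R$. The mean of $\min(\|\tilde f_n\|_\infty,\Delta)$ is at most $R$ under $\mathbb P_0$ and at least $\Delta-R$ under the mixture. Hence $\Delta-2R\le\Delta/2$. $\square$

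The next lemma is the duality argument of optimal recovery (see Donoho (1994)), with an additional $\mathbb L_\infty$-ball. Put

$$\omega(\mathcal F;\delta,t)=\sup\{\|g\|_\infty:\ g\in\mathcal F,\ \|(|g|-\delta)_+\|_2\le t\}.$$

**Lemma 2.** *Let $\mathcal F$ be an invariant class and $\delta,t>0$. If $\omega(\mathcal F;\delta,t)\le r$, there is $K\in\mathbb L_2$ such that*

$$\delta\|K\|_1+t\|K\|_2\le r\qquad\text{and}\qquad\sup_{g\in\mathcal F}\|K*g-g\|_\infty\le r.$$

*Proof.* Let $\|\cdot\|_{\mathcal F}$ be the gauge of $\mathcal F$ on its span $E$. Let $\|\cdot\|_D$ be the gauge of $D=\delta B_\infty+tB_2$ on $\mathbb L_2$. The hypothesis gives $|g(0)|\le r(\|g\|_{\mathcal F}+\|g\|_D)$ on $E$.

By the Hahn–Banach theorem, applied to the diagonal of $E\times\mathbb L_2$, we can write $g(0)=\ell_1(g)+\ell_2(g)$ with $|\ell_1|\le r\|\cdot\|_{\mathcal F}$ on $E$ and $|\ell_2|\le r\|\cdot\|_D$ on $\mathbb L_2$. Then $\ell_2(g)=K*g(0)$ for some $K\in\mathbb L_2$, and $\delta\|K\|_1+t\|K\|_2=\sup_D\ell_2\le r$. The bound on $\ell_1$ controls the bias at $0$. Translation invariance extends it to every point. $\square$

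Put $t=\sigma\sqrt\kappa\,\lambda_n$, so that $t^2/\varepsilon^2=\kappa\log n$. We claim that $\omega(\mathcal F;\delta/2,t)\le5M\delta$ for large $n$.

Let $g\in\mathcal F$ satisfy $\|(|g|-\delta/2)_+\|_2\le t$, and put $h=\operatorname{sign}(g)(|g|-\delta)_+$. We may assume $h\ne0$. The function $0$ and all translates of $h$ belong to $\mathcal F+\delta B_\infty$. Moreover $\|h\|_2\le t$, and the set $\{h\ne0\}$ has measure

$$v\le4t^2/\delta^2\le4\sigma^2\kappa\,n^{-2\kappa}\log n .$$

The function $u(x)=\langle|h|,|h(\cdot-x)|\rangle/\|h\|_2^2$ takes values in $[0,1]$, and $\int u=\|h\|_1^2/\|h\|_2^2\le v$. By convexity,

$$\int\exp\big(\langle h,h(\cdot-x)\rangle/\varepsilon^2\big)dx\le\int n^{\kappa u(x)}dx\le1+vn^\kappa\le2$$

for large $n$. Lemma 1, applied to a uniform translate of $h$, gives $\|h\|_\infty\le4M\delta$. This proves the claim.

Lemma 2 now provides $K_0$ with $\|K_0\|_1\le10M$, with $\lambda_n\|K_0\|_2\le5M\delta/(\sigma\sqrt\kappa)$, and with bias at most $5M\delta$ on $\mathcal F$. Let $F_N(x)=\sum_{|j|<N}(1-|j|/N)e^{2\pi\mathrm ijx}$ be the Fejér kernel. Set $K=K_0*F_N^{\otimes d}$ with $N=n^{\lceil2/\kappa\rceil}$. This increases neither norm. For $g\in\mathcal F$ and large $n$,

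$$\|K*g-g\|_\infty\le5M\delta+\|F_N^{\otimes d}*g-g\|_\infty\le5M\delta+C_\kappa\, nN^{-\kappa}\le6M\delta.\tag{9}$$

Adding an element of $\delta B_\infty$ to $g$ increases the bias by at most $(1+10M)\delta$. The proposition follows. $\square$

### 3.2 Proof of Proposition 2

We first work on $G=(\mathbb Z/q\mathbb Z)^d$ with $q\ge4$. Norms, scalar products and convolutions on $G$ refer to the counting measure. In this subsection constants depend only on $d$.

We use two published theorems. In both, $S$ is a non-empty subset of a finite abelian group, $D\ge2$, and $C$ is an absolute constant. We write $E(S)$ for the number of solutions of $s_1+s_2=s_3+s_4$ in $S$.

- **Balog–Szemerédi–Gowers** (Gowers (1998); Tao & Vu (2006), Section 2.5). If $E(S)\ge|S|^3/D$, then some $S'\subset S$ satisfies $|S'|\ge D^{-C}|S|$ and $|S'+S'|\le D^C|S'|$.
- **Freiman's theorem in abelian groups** (Green & Ruzsa (2007), Theorem 1.1). If $|S+S|\le D|S|$, then $S$ is contained in a coset progression of dimension at most $D^C$ and cardinality at most $\exp(D^C)|S|$.

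A coset progression of dimension $b$ has the form $H+\{v_0+\sum_{j=1}^bl_jv_j:0\le l_j<L_j\}$, where $H$ is a subgroup and $L_j\le|G|$. Every subgroup of our group $G$ is generated by $d$ elements. So $G$ contains at most $|G|^{d+1+2b}$ coset progressions of dimension at most $b$. This count is the step that fails on the dyadic group.

For real $k>0$, let

$$\mathcal A(k)=\{\mu:G\to\mathbb R:\ \|\mu\|_1\le1,\ \|\mu\|_2^2\le1/k\}.$$

Let $T_b$ denote truncation at $\pm b$. For integers $i\ge0$, put $\phi_{k,i}=T_{2^{-i}/k}-T_{2^{-i-1}/k}$ and

$$\mathcal N(k,i)=\{\phi_{k,i}(\mu*\mu'):\ \mu,\mu'\in\mathcal A(k)\}.$$

If $u=\mu*\mu'$ with $\mu,\mu'\in\mathcal A(k)$, then $\|u\|_1\le1$ and $\|u\|_\infty\le1/k$. Therefore

$$T_{1/k}(u)=u,\qquad T_{2^{-i}/k}(u),\ T_{2^{-i-1}/k}(u),\ \phi_{k,i}(u)\in\mathcal A(2^ik).\tag{10}$$

**Lemma 3.** *There is an integer $C_1\ge1$ such that, for all $k>0$, $i\ge0$ and $\eta\in(0,1]$, the set $\mathcal N(k,i)$ contains an $\eta$-net for $\|\cdot\|_1$ of cardinality at most $|G|^{(2^{i+1}/\eta)^{C_1}}$.*

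The proof samples characters, as in Croot *et al* (2013) and Alon & Pham (2025). The latter obtain covers of entropy of order $\log^2|G|$. We reach $\log|G|$ by first confining the convolution to a few progressions.

*Proof.* Put $\tau=2^{-i-4}\eta$. The constant $C$ may change from line to line. Let $u=\mu*\mu'$ with $\mu,\mu'\in\mathcal A(k)$, and let $S=\{|u|>\tau/k\}$. Then $|S|\le k/\tau$.

Let $S_0\subset S$ with $|S_0|\ge\tau k$, and put $a=|\mu|$, $b=|\mu'|$. Equip the dual group with the uniform probability. Then $\|\hat a\|_2^2\le1/k$ and $\|\hat b\|_4^4\le\|\hat b\|_\infty^2\|\hat b\|_2^2\le1/k$. By Parseval's identity and Hölder's inequality,

$$\tau|S_0|/k\le\langle a*b,1_{S_0}\rangle\le\|\hat a\|_2\|\hat b\|_4\|\hat1_{S_0}\|_4\le k^{-3/4}E(S_0)^{1/4}.$$

Thus $E(S_0)\ge\tau^5|S_0|^3$. By the two cited theorems, some $S'\subset S_0$ with $|S'|\ge\tau^Ck$ lies in a coset progression of dimension at most $\tau^{-C}$ and cardinality at most $\exp(\tau^{-C})|S'|$.

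Remove such sets $S'$ from $S$ until fewer than $\tau k$ points remain. This takes at most $\tau^{-C}$ steps. The union $Q$ of the progressions obtained satisfies

$$|S\setminus Q|\le\tau k,\qquad|Q|\le\exp(\tau^{-C})\,k,$$

and it belongs to a fixed family of at most $|G|^{\tau^{-C}}$ sets.

Next expand $u=\sum_\chi c_\chi\chi$ in characters. We have $\sum|c_\chi|\le\|\mu\|_2\|\mu'\|_2\le1/k$. So $ku/2$ is a convex combination of the at most $4|G|$ functions $\pm\operatorname{Re}\chi$, $\pm\operatorname{Im}\chi$. Draw $l$ of them independently according to this combination, and let $U$ be $2/k$ times their average. By Hoeffding's inequality,

$$\mathbb E\,\big|\{x\in Q:|U(x)-u(x)|>\tau/k\}\big|\le2|Q|e^{-l\tau^2/8}\le\tau k$$

for $l=\lceil\tau^{-C}\rceil$. For some realization, $v=U1_Q$ therefore satisfies $|u-v|\le\tau/k$ outside a set of at most $2\tau k$ points. The function $v$ belongs to a fixed family of at most $|G|^{\tau^{-C}}$ functions.

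The map $\phi=\phi_{k,i}$ is $1$-Lipschitz, is bounded by $1/(2k)$, and vanishes on $[-2^{-i-1}/k,2^{-i-1}/k]$. A non-exceptional point where $\phi(u)\ne\phi(v)$ has $|u|\ge2^{-i-2}/k$, and there are at most $2^{i+2}k$ such points. Hence

$$\|\phi(u)-\phi(v)\|_1\le2\tau+2^{i+2}\tau\le\eta/2 .$$

For each $v$ that occurs, keep one element of $\mathcal N(k,i)$ within $\eta/2$ of $\phi(v)$. These elements form the required net. $\square$

Lemma 3 is efficient only for the top layers of a convolution. The lower layers are complicated, but they are spread out, which reduces the noise. The next lemma balances these two effects.

**Lemma 4.** *There are an integer $m$ and a constant $C$ with the following property. For all $k>0$ and $\theta\in(0,1/2]$, there are numbers $t_I\ge I+1$ and sets $\mathcal D_I$ of unit vectors of $\ell_2(G)$, indexed by $I\ge0$, such that $|\mathcal D_I|\le|G|^{t_I}$ and*

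$$\|\mu^{*m}*P\|_\infty\le\theta\|P\|_\infty+\frac{\theta^{-C}}{\sqrt k}\ \sup_{I}\max_{\ell\in\mathcal D_I}\frac{|\langle\ell,P\rangle|}{\sqrt{t_I}}\tag{11}$$

*for all $\mu\in\mathcal A(k)$ and all $P:G\to\mathbb R$.*

*Proof.* Put $J=4C_1$, $m_J=2$, $m_{j-1}=2(m_j+1)$ and $m=m_0$. Set

$$\theta_I=\theta\,m^{-J}(I+1)^{-2J},\qquad l_I=\lceil2^{I/2}\rceil .$$

*Step 1: the test functions.* For all integers $0\le w\le I$ and $0\le i\le I/J$, fix a $(\theta_I/2)$-net of $\mathcal N(2^wk,i)$ given by Lemma 3. Consider the non-zero functions $\nu*\zeta*\zeta'$, where $\nu$ belongs to one of these nets and each of $\zeta,\zeta'$ is an average of $l_I$ elements of $\{0\}\cup\{\pm1_{\{x\}}:x\in G\}$. Let $\mathcal D_I$ consist of all translates of their reflections, normalized in $\ell_2$.

Since $J=4C_1$, for $i\le I/J$ we have

$$(2^{i+2}/\theta_I)^{C_1}\le C\theta^{-C_1}2^{I/4}(I+1)^{2JC_1}\le C'\theta^{-C_1}2^{I/2}.$$

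The other choices number at most $(I+1)^2(2|G|+1)^{2l_I}|G|$. So we may take $t_I=C_2\theta^{-C_1}2^{I/2}$ for a large constant $C_2$.

*Step 2: decomposition into layers.* Assume $\|P\|_\infty=1$ and write $[\nu]=\|\nu*P\|_\infty$. This is a seminorm, with $[\nu]\le\|\nu\|_1$ and $[\nu*\nu']\le[\nu]\,\|\nu'\|_1$. We may assume $[\mu^{*m}]>\theta$.

We perform $J$ rounds, starting from $k_0=k$ and $m$ active factors equal to $\mu$. Before round $j$ we have a convolution product of reserved factors $\nu_1,\dots,\nu_{j-1}$ and $m_{j-1}$ active factors in $\mathcal A(k_{j-1})$.

Convolve the active factors in pairs to obtain $u_1,\dots,u_b$, where $b=m_j+1\le m/2$. Put $u_a^{(i)}=T_{2^{-i}/k_{j-1}}(u_a)$. Since $u_a^{(0)}=u_a$ and $u_a^{(i)}\to0$, telescoping gives

$$u_1*\cdots*u_b=\sum_{i\ge0}\sum_{a=1}^b u_1^{(i+1)}*\cdots*u_{a-1}^{(i+1)}*\big(u_a^{(i)}-u_a^{(i+1)}\big)*u_{a+1}^{(i)}*\cdots*u_b^{(i)}.$$

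Convolve this identity with the reserved factors. As $\sum_{i,a}m^{-1}(i+1)^{-2}<1$, some term $(i,a)$ has seminorm at least $m^{-1}(i+1)^{-2}$ times that of the whole product. Keep this term, and set

$$i_j=i,\qquad k_j=2^{i}k_{j-1},\qquad\nu_j=u_a^{(i)}-u_a^{(i+1)}\in\mathcal N(k_{j-1},i_j).$$

Reserve $\nu_j$. By (10), the other $m_j$ new factors lie in $\mathcal A(k_j)$, and they are the active factors of the next round.

After $J$ rounds, put $I=i_1+\dots+i_J$. Two active factors $\xi,\xi'\in\mathcal A(2^Ik)$ remain, and

$$[\nu_1*\cdots*\nu_J*\xi*\xi']\ge\theta_I .$$

Some $j$ has $i_j\le I/J$. Discard the other reserved factors, which have $\ell_1$-norm at most $1$, and replace $\nu_j$ by a nearest point $\nu$ of the corresponding net. Then

$$\nu\in\mathcal A(k),\qquad[\nu*\xi*\xi']\ge\theta_I/2 .\tag{12}$$

*Step 3: sampling.* We use Maurey's empirical method (Pisier (1981)). Since $\|\xi\|_1\le1$, $\xi$ is the mean of a random element of $\{0\}\cup\{\pm1_{\{x\}}\}$. Let $\zeta$ be the average of $l_I$ independent copies, and define $\zeta'$ independently from $\xi'$. For any fixed function $v$,

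$$\mathbb E\|v*\zeta\|_2^2\le\|v*\xi\|_2^2+\frac{\|v\|_2^2}{l_I}\le\frac{\|v\|_1^2}{2^Ik}+\frac{\|v\|_2^2}{l_I},$$

and the same holds for $\zeta'$. Apply this twice to $X=\nu*\zeta*\zeta'$. We get $\mathbb E\|X\|_2^2\le3/(2^Ik)$. On the other hand, $\mathbb E[X]\ge\theta_I/2$ by (12) and Jensen's inequality, where $[X]$ is the seminorm of $X$. So some non-zero realization satisfies

$$[X]\ge\tfrac12\theta_I\sqrt{2^Ik/3}\ \|X\|_2 .$$

By the definition of $\mathcal D_I$, some $\ell\in\mathcal D_I$ therefore satisfies

$$\frac{|\langle\ell,P\rangle|}{\sqrt{t_I}}\ge c\,\theta^{1+C_1/2}\sqrt k\ \frac{2^{I/4}}{(I+1)^{2J}}\ge\theta^{C}\sqrt k .$$

The last term of (11) is then at least $1$, while $[\mu^{*m}]\le1$. $\square$

We now return to the torus. Take $q=4N$ and identify $G$ with the grid $(q^{-1}\mathbb Z/\mathbb Z)^d$. Averaging over $G$ integrates exactly all trigonometric polynomials of degree less than $4N$.

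Let $V=(2F_{2N}-F_N)^{\otimes d}$ be the de la Vallée Poussin kernel. It has degree less than $2N$ and Fourier coefficients in $[0,1]$, and it reproduces polynomials of degree at most $N$. Since $|V|\le(2F_{2N}+F_N)^{\otimes d}$, both $\|V\|_1$ and every grid average of $|V(x-\cdot)|$ are at most $3^d$. Hence every polynomial $Q$ of degree at most $N$ satisfies

$$\frac1{|G|}\sum_{y\in G}|Q(y)|\le3^d\|Q\|_1,\qquad\|Q\|_\infty\le3^d\max_G|Q| .\tag{13}$$

Apply Lemma 4 with $k=|G|/s^2$ and $\theta=\frac12\,9^{-d}(3^dM)^{-m}$. Let $\mathcal L$ consist of the functions

$$L=\big(6\,t_I|G|\log|G|\big)^{-1/2}\sum_{y\in G}\ell(y)V(y-\cdot),\qquad I\ge0,\quad\ell\in\mathcal D_I .$$

The frequencies of $V$ are distinct modulo $q$, so Parseval's identity gives $\|L\|_2^2\le(6t_I\log|G|)^{-1}$. For $u\ge1$,

$$\mathbb P(Z>u)\le2\sum_{I\ge0}|G|^{t_I-3t_Iu^2}\le4|G|^{-2u^2}\le N^{-u^2}.$$

This is the first property.

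Let $K$ and $g$ be as in the second. By (13), $\mu=K|_G/(3^dM|G|)$ belongs to $\mathcal A(k)$. Put $P=(V*g)|_G$, so that $\|P\|_\infty\le3^d\|g\|_\infty$. Exactness of grid averages gives $K^{*m}*g=(3^dM)^m\,\mu^{*m}*P$ on $G$. Now (11), (13) and $\log|G|\le3d\log N$ yield

$$\|K^{*m}*g\|_\infty\le\tfrac12\|g\|_\infty+(2M)^{C}s\sqrt{\log N}\,\sup_{L\in\mathcal L}|\langle L,g\rangle| .$$

Finally, $\|g-K^{*m}*g\|_\infty\le mM^{m-1}\|g-K*g\|_\infty$. Adding the last two inequalities and rearranging proves (2). $\square$

### 3.3 Proof of Proposition 3

Let $Z_l$ be the noise supremum associated with $\mathcal L_l$, and let $\bar Z_l=\max(1,Z_l)$. Fix $l\ge k$ and write $(M,r)=(M_l,r_l)$. Both $f$ and $\hat f^{(l)}$ belong to $\mathcal G_n(M,r)$, with kernels $K$ and $K'$ say. Put

$$g=\hat f^{(l)}-f,\qquad K''=K+K'-K*K' .$$

Then $\|K''\|_1\le3M^2$ and $\|K''\|_2\le3Mr/\lambda_n$. As in Goldenshluger & Lepski (2009), we use the commutativity of convolutions. As operators, $\mathrm{Id}-K''=(\mathrm{Id}-K)(\mathrm{Id}-K')$, in either order, so

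$$\|g-K''*g\|_\infty\le2(1+M)r\le4Mr .$$

Moreover,

$$\sup_{L\in\mathcal L_l}|\langle L,g\rangle|\le D_l(\hat f^{(l)})+D_l(f)\le3\varepsilon\bar Z_l .$$

Inequality (2) now gives $\|\hat f^{(l)}-f\|_\infty\le\eta_l\bar Z_l$ for all $l\ge k$.

If $\hat k\le k$, the error of $\hat f_n$ is at most $2\eta_k+\eta_k\bar Z_k$. If $\hat k>k$, then $Z_l>1$ for some $l\ge k$, an event of probability at most $n^{1-M_k}$. In that case the error is at most $\eta_n\max_l\bar Z_l$. Since $\mathbb E\bar Z_l^{2p}\le C_p$ for each $l$, the Cauchy–Schwarz inequality completes the proof. $\square$

### 3.4 Proof of Theorem 1

Consider the following condition on $f\in\mathcal H$:

$$\text{for some integer }k\text{ and all large }n,\qquad\mathcal C(f)+\rho_nB_\infty\subset\mathcal G_n(k,k\rho_n).\tag{14}$$

Let $f\in SMS(\tilde f,\rho,p')$. Then $R_n(\mathcal C(f)+\rho_nB_\infty)\le M\rho_n$ for some $M$. Decrease $\kappa$ so that $\kappa<1/2$ and $f$ is Hölder of order $\kappa$. The invariant class $\mathcal C(f)$ is then $(n,\kappa)$-regular for large $n$. Proposition 1 gives (14).

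Now assume (14). We may increase $k$ so that $k\ge2+2p(2A+3)$. We have $\eta_k=k\Lambda(k)\rho_n$ and $\eta_n\le Cn^{2A+3}\rho_n$. For large $n$, Proposition 3 therefore bounds the risk by a constant times $\rho_n^p$, uniformly on $\mathcal C(f)+\rho_nB_\infty$. Truncation at $\pm n$ does not increase the error for large $n$, and it makes the maximal risk finite for the remaining $n$. Hence $f\in SMS(\hat f_\rho,\rho,p)$. $\square$

Taking $\tilde f=\hat f_\rho$ shows that $SMS(\hat f_\rho,\rho,p)$ is exactly the set of $f\in\mathcal H$ satisfying (14).

### 3.5 Proof of Theorem 2

Put $\gamma=1+d/(2\beta)$ and $\psi_n=\psi_n(\beta)$, so that $\lambda_n=\psi_n^\gamma$. Let $f\in\mathcal H$.

*(4) implies (5).* Let $g\in\mathcal C(f)$ satisfy $\|(|g|-\delta)_+\|_2\le\delta^\gamma$, and put $\Delta=\|g\|_\infty$. If $\Delta>2M\delta$, then $|g|-\delta\ge\Delta/(2M)$ on the set in (4), so $\Delta^\gamma\le2M^{3/2}\delta^\gamma$. In all cases $\omega(\mathcal C(f);\delta,\delta^\gamma)\le2M^{3/2}\delta$. Lemma 2 gives (5).

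*(5) implies (4).* We may assume $M\ge\|f\|_\infty$. Let $g\in\mathcal C(f)$ with $\Delta=\|g\|_\infty>0$. Take the kernel corresponding to $\delta=\Delta/(4M)$, and put $S=\{|g|\ge\delta\}$. The bias at $g$ is at most the bias at $f$, so

$$\Delta\le M\delta+\|K*g\|_\infty\le2M\delta+\Delta\|K\|_2|S|^{1/2}.$$

Thus $|S|\ge\delta^{d/\beta}/(4M^2)$, which is (4) with another constant.

*(5) is equivalent to (14) for $\rho=\psi(\beta)$.* Given (5), take $\delta=\psi_n$ and smooth the kernel as in (9). This gives (14). Conversely, (14) gives (5) for $\delta=\psi_n$ and large $n$. Since $\psi_{n+1}/\psi_n\to1$, it gives (5) for all small $\delta$. For $\delta$ bounded away from $0$, take $K=0$.

By Subsection 3.4, the stable maxiset is therefore $\mathcal U^\beta$. Finally, if $K$ and $K'$ satisfy (5) for $f$ and $f'$, then $K+K'-K*K'$ satisfies (5), with a larger constant, for any given linear combination of $f$ and $f'$. So $\mathcal U^\beta$ is a vector space. $\square$

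### 3.6 Proofs of Theorems 3 and 4

Use (3) with $M_k=M_*\ge2p+2$ and $r_k=k/\sqrt n$. For $n^{-1/2}\le r\le\sqrt n$, Proposition 3 with $k=\lceil r\sqrt n\rceil$ gives

$$\sup_{g\in\mathcal G_n(M_*,r)}\mathbb E_g\|\hat f_n-g\|_\infty^p\le C_p\,\Lambda(M_*)^p\,r^p.\tag{15}$$

Theorem 3 follows from Proposition 1, with $M_*=\max(M',\lceil2p+2\rceil)$ and $r=M'\delta$.

For the first part of Theorem 4, let $M_*=M_*(n)$ tend to infinity so slowly that $\Lambda(M_*)=O(a_n)$, and truncate the estimator at $\pm n$. Every $f\in\mathcal U^\beta$ satisfies (14) with $\rho=\psi(\beta)$. So (15) gives (8).

For the second part, suppose that $(a_n)$ is bounded and that (8) holds for some $\beta<\beta'$. We may take $p=1$. Write $\psi_n=\psi_n(\beta)$. Taking $f=0$ shows that the risk is at most $C_0\psi_n$ on $\psi_nB_\infty$, for some $C_0$. Put

$$M=8C_0+4,\qquad\Delta=M\psi_n,\qquad J=\lceil2M^2\log n\rceil,\qquad g_n(x)=\frac\Delta J\sum_{j=1}^J\cos(2\pi3^jx_1).$$

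Then $\|g_n\|_\infty=\Delta$. Also $g_n=\mu*w_\alpha$, where $\mu$ has density $2\Delta J^{-1}\sum_{j\le J}2^{\alpha j}\cos(2\pi3^jx_1)$. For a small fixed $\alpha>0$ and large $n$, the total variation of $\mu$ is at most $2\Delta2^{\alpha J}\le1$. By (7), and by (8) at $\beta'$, the risk at $g_n$ is $o(\psi_n)$. Hence

$$\mathbb P_{g_n}(\|\hat f_n\|_\infty\ge\Delta/2)\to1 .$$

Let $\bar g_n$ be $g_n$ truncated at $\pm\psi_n$. By Markov's inequality,

$$\mathbb P_{\bar g_n}(\|\hat f_n\|_\infty\ge\Delta/2)\le1/4 .$$

For $|y|\le1$ we have $e^{uy}\le\cosh u+y\sinh u$, and every non-empty product of distinct cosines above has integral zero. Thus $\int\exp(u\sum_{j\le J}\cos2\pi3^jx_1)\,dx\le e^{Ju^2/2}$, and

$$|\{|g_n|>\psi_n\}|\le2e^{-J/(2M^2)}\le2/n .$$

So $\|g_n-\bar g_n\|_2^2\le2\Delta^2/n=o(\varepsilon^2)$. The total variation distance between $\mathbb P_{g_n}$ and $\mathbb P_{\bar g_n}$ tends to $0$, which contradicts the two probability bounds. $\square$

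### 3.7 Proof of Proposition 4

For the first statement, let $s=\lfloor n^{1/4}\rfloor$. Split $\{1,\dots,s^3\}$ into $s$ blocks of length $s^2$, and form $S$ by drawing one uniform element independently from each block. Let $\mathcal F_S$ be the $\mathbb L_2$ unit ball of the span of $\cos2\pi jx_1$ and $\sin2\pi jx_1$, $j\in S$.

This is an invariant class with Lipschitz constant $O(n^{7/8})$, so it is $(n,\kappa)$-regular for large $n$. The projection estimator gives $R_n(\mathcal F_S)\le C\lambda_n\sqrt s$. The function $h=\varepsilon\sqrt2\sum_{j\in S}\cos2\pi jx_1$ lies in $\mathcal F_S$ and has $\|h\|_\infty=\sqrt2\,\varepsilon s$. For an independent copy $h'$,

$$\mathbb E\exp(\langle h,h'\rangle/\varepsilon^2)=\big(1+(e-1)s^{-2}\big)^s\to1 .$$

Lemma 1, applied to $\bigcup_S\mathcal F_S$, gives the statement.

For the second, let $m=\lfloor\log_2n\rfloor$, $k=\lfloor m/4\rfloor$ and $r=2^{k/2}\lambda_n$. Identify the characters of the first $m$ coordinates with $\mathbb F_2^m$, and let $H$ be a uniform random subspace of dimension $k$. The kernel $K=\sum_{\chi\in H}\chi$ is a probability density with $\|K\|_2^2=2^k$ and $K*K=K$. So $h=aK$ belongs to $\mathcal G_n(1,r)$ for every $a$.

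Let $H'$ be an independent copy of $H$. A union bound over independent $j$-tuples in $H$ gives

$$\mathbb P(\dim(H\cap H')\ge j)\le2^{jk}2^{-j(m-k)}\le2^{-jm/2}.$$

Choose $a^2=\frac14\varepsilon^2km2^{-k}\log2$. Since $2^j/j\le2^k/k$ for $1\le j\le k$,

$$\mathbb E\exp\big(a^2|H\cap H'|/\varepsilon^2\big)\le e^{a^2/\varepsilon^2}+\sum_{j=1}^k2^{-jm/4}\to1 .$$

Lemma 1 gives $R_n(\mathcal G_n(1,r))\ge a2^k/4\ge cr\sqrt{\log n}$. $\square$
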